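\documentclass{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\def\R{\mathbb{R}}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Totally Skew Embeddings and Rolle's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Norfolk's theorem that a condition on the first three derivatives of a map at one point makes it a totally skew embedding near that point. The proof consists of a dimension count, Rolle's theorem for height functions, and passage to a limit. It uses no Taylor expansions or estimates, and applies to maps of class $C^3$.
\end{abstract}

\section{Introduction}
Two lines in $\R^N$ are skew if they are disjoint and have different directions. An embedding $f:M\to\R^N$ of a manifold is totally skew if, whenever $p\neq q$, each line tangent to $f(M)$ at $f(p)$ is skew to each line tangent to $f(M)$ at $f(q)$.

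Ghomi and Tabachnikov \cite{GT} introduced these embeddings and asked for the least dimension $N(M)$ of a Euclidean space in which $M$ has one. Harrison \cite{Harrison} studied immersions in which only parallel tangent lines are forbidden, and found a second-order condition that excludes such lines locally. Answering a question of Harrison, Norfolk \cite{Norfolk} found a third-order condition that makes a map locally totally skew. This gave $N(\R^n)\leq 3n$, which meets a lower bound from \cite{GT} when $n$ is a power of 2.

The only earlier proof of Norfolk's theorem that we know of is the original one. It shows that the matrix $(Df_p,Df_q,f(q)-f(p))$ has full rank when $p$ and $q$ are distinct and near the given point. Since this matrix degenerates as the points collide, the proof blows up the diagonal in $\R^n\times\R^n$ and multiplies by a block matrix, with entries as large as $12\|q-p\|^{-3}$, designed to cancel the low-order terms. Three Taylor expansions and a locally uniform bound on their remainders show that the product extends continuously to the blow-up. Openness of the rank condition and the tube lemma then finish the argument.

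\subsection{Summary of Results}
In Section 2 we prove Norfolk's theorem in full, without the blow-up, the renormalized matrix, or the Taylor expansions. A pair of tangent lines that is not skew gives a height function with two critical points on the same level. Rolle's theorem finds zeros of its second and third derivatives between these points, and the zeros persist when the points collide. If the direction of the height function is taken from the right subspace, this contradicts the hypothesis at once. In Section 3 we recall Norfolk's example, so that the proof of $N(\R^n)\leq 3n$ is also complete.

From \cite{Norfolk} we keep the reading of hypothesis and conclusion as statements about dimension $2n+1$, and the use of the limiting direction of $q-p$. Counting zeros of a height function is a standard method for curves; Stojanovic \cite{Stojanovic} uses it to prove total skewness, and higher analogues of it, for moment curves. It is also classical that a height function degenerates when the contact points of a bitangent plane merge, as happens at a cusp of the Gauss map of a surface in $\R^3$ (see \cite{BGM}). Our contribution is the choice of height function that makes this method prove Norfolk's theorem in every dimension and codimension.

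\section{The Local Condition}
Let $f$ be a $C^3$ map from an open subset of $\R^n$ to $\R^N$, where $n\geq1$, and let $a$ be a point of its domain. We write $D^jf_x$ for the $j$th derivative of $f$ at $x$, a symmetric $j$-linear map, and $Df_x$ for the first derivative. For smooth $f$, the following is Theorem 2.1 of \cite{Norfolk}.

\begin{theorem}[Norfolk]
\label{main}
Assume that for every nonzero $y\in\R^n$, and all $u,v\in\R^n$ and $\lambda\in\R$,
$$Df_a(u)+D^2f_a(v,y)+\lambda D^3f_a(y,y,y)=0\quad\Longrightarrow\quad (u,v,\lambda)=0.$$
Then $a$ has an open neighborhood on which $f$ is a totally skew embedding.
\end{theorem}

The hypothesis is called the local condition at $a$. It says that for each $y\neq0$ the subspace
$$E_y:=\Ima Df_a+\Ima D^2f_a(\cdot,y)+\R\, D^3f_a(y,y,y)$$
of $\R^N$ has dimension $2n+1$.

\subsection{Two Lemmas}
We will compare $E_y$ with the subspaces
$$S(p,q):=\Ima Df_p+\Ima Df_q+\R\,(f(q)-f(p)).$$
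The first lemma is one direction of a standard criterion (compare Lemma 2.2 of \cite{Norfolk}).

\begin{lemma}
\label{dim}
If a tangent line at $f(p)$ and a tangent line at $f(q)$ are not skew, then $\dim S(p,q)\leq 2n$.
\end{lemma}

\begin{proof}
The three summands have dimensions at most $n$, $n$ and $1$. If the lines are parallel, the first two summands share a nonzero vector. If the lines meet, then $f(p)+Df_p(u)=f(q)+Df_q(v)$ for some $u$ and $v$, so the third summand lies in the sum of the first two.
\end{proof}

\begin{lemma}
\label{rolle}
Let $h$ be a real-valued $C^3$ function defined near the segment from $p$ to $q=p+ty$, where $t>0$. Suppose that $h(p)=h(q)$ and $Dh_p=Dh_q=0$. Then for each $v\in\R^n$ there are points $b$ and $c$ on the segment with
$$D^2h_b(v,y)=0\qquad\text{and}\qquad D^3h_c(y,y,y)=0.$$
\end{lemma}

\begin{proof}
The function $s\mapsto Dh_{p+sy}(v)$ vanishes at $0$ and $t$. By Rolle's theorem its derivative $D^2h_{p+sy}(v,y)$ has a zero between them, which gives $b$.

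Now let $g(s)=h(p+sy)$. Then $g'$ vanishes at $0$, at $t$, and, since $g(0)=g(t)$, at a point strictly between them. Hence $g''$ has two distinct zeros in $(0,t)$, and $g'''(s)=D^3h_{p+sy}(y,y,y)$ has a zero there, which gives $c$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
The local condition with $v=0$ and $\lambda=0$ shows that $Df_a$ is injective, so $f$ embeds an open ball centered at $a$. Suppose the theorem fails. By Lemma \ref{dim}, this ball contains sequences $p_k,q_k\to a$ with $p_k\neq q_k$ and $\dim S(p_k,q_k)\leq 2n$. After passing to a subsequence, the directions $y_k=(q_k-p_k)/\|q_k-p_k\|$ converge to a unit vector $y$.

Since $\dim E_y=2n+1>\dim S(p_k,q_k)$, there is a unit vector $\xi_k\in E_y$ orthogonal to $S(p_k,q_k)$. After passing to a further subsequence, the $\xi_k$ converge to a unit vector $\xi\in E_y$.

Orthogonality to $S(p_k,q_k)$ means that the height function $x\mapsto\langle\xi_k,f(x)\rangle$ has critical points at $p_k$ and $q_k$ and takes the same value at both. Fix $v\in\R^n$. By Lemma \ref{rolle}, there are points $b_k$ and $c_k$ on the segment from $p_k$ to $q_k$ such that $\xi_k$ is orthogonal to each of
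$$Df_{p_k}(v),\qquad D^2f_{b_k}(v,y_k),\qquad D^3f_{c_k}(y_k,y_k,y_k).$$
The points $p_k$, $b_k$ and $c_k$ tend to $a$, and $f$ is $C^3$, so $\xi$ is orthogonal to each of
$$Df_a(v),\qquad D^2f_a(v,y),\qquad D^3f_a(y,y,y).$$
As $v$ ranges over $\R^n$, these vectors span $E_y$. Thus the unit vector $\xi\in E_y$ is orthogonal to itself, a contradiction.
\end{proof}

\begin{remark}
The essential choice is to find the limiting direction $y$ first, and only then to take $\xi_k$ in the fixed space $E_y$. When $N>2n+1$, every pair of points has a common tangent hyperplane, whether or not the embedding is totally skew, so an arbitrary one gives no information. The failure of skewness is used to obtain one whose normal lies in $E_y$.
\end{remark}

\section{Application to Euclidean Space}
The following example and its verification are those of Section 3 of \cite{Norfolk}, written in terms of polynomials.

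\begin{corollary}[Norfolk]
There is a smooth totally skew embedding $\R^n\to\R^{3n}$.
\end{corollary}

\begin{proof}
Identify $\R^m$ with the real polynomials $x=\sum x_iz^i$ of degree less than $m$, and define $f:\R^n\to\R^n\times\R^{2n}$ by
$$f(x)=\Big(x,\ \tfrac12\, z\,x^2+\tfrac16\sum_i x_i^3z^i\Big).$$
At $a=0$, the equation in Theorem \ref{main} becomes
$$u=0,\qquad z\,v\,y+\lambda\sum_i y_i^3z^i=0.$$
Let $j$ be the least index with $y_j\neq0$. The coefficient of $z^j$ in the second equation is $\lambda y_j^3$, so $\lambda=0$. Then $zvy=0$, so $v=0$. By Theorem \ref{main}, $f$ is a totally skew embedding of a small open ball, and this ball is diffeomorphic to $\R^n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGM}
T. Banchoff, T. Gaffney and C. McCrory,
\emph{Cusps of Gauss Mappings},
Research Notes in Mathematics 55, Pitman, 1982.

\bibitem{GT}
M. Ghomi and S. Tabachnikov,
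Totally skew embeddings of manifolds,
\emph{Math. Z.} 258 (2008), 499--512. arXiv:math/0307044.

\bibitem{Harrison}
M. Harrison,
Introducing totally nonparallel immersions,
\emph{Adv. Math.} 374 (2020). arXiv:1907.11312.

\bibitem{Norfolk}
Z. Norfolk,
A local condition for totally skew embeddings,
arXiv:2410.20467 (2024).

\bibitem{Stojanovic}
G. Stojanovic,
Embeddings with multiple regularity,
\emph{Geom. Dedicata} 123 (2006), 1--10. arXiv:math/0506173.

\end{thebibliography}

\end{document}
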